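\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz-cd}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbP}{\mathbb P}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bG}{\mathbf G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\rH}{\mathrm H}
\newcommand{\rF}{\mathrm F}
\newcommand{\rP}{\mathrm P}
\newcommand{\rC}{\mathrm C}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Dec}{\mathrm{Dec}}
\newcommand{\pH}{{}^p\mathcal H}
\newcommand{\ptau}{{}^p\tau}
\newcommand{\Btau}{{}^B\tau}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\im}{Image}
\DeclareMathOperator{\Hom}{Hom}

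\title{Perverse filtrations via two one-sided bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Rai and Shuddhodan that the Brylinski--Radon transformation attached to the universal flag is $t$-exact, and that P=Dec(F) holds both on cohomology and as an equivalence of functors over a base. We bound the perverse degrees from below on the open strata of the flag and from above on its closed members. Each bound is a single application of Artin vanishing. The proof needs neither the exchange of a direct image with an extension by zero nor any ind-completion.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $K$ be a constructible complex on a variety $Z$. The \emph{perverse filtration} on its cohomology is
\[
P^j\rH^n(Z,K):=\im\bigl(\rH^n(Z,\ptau_{\le -j}K)\to \rH^n(Z,K)\bigr).
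\]
A chain $Z=Z_0\supset Z_{-1}\supset\cdots$ of closed subsets defines a second filtration, the \emph{flag filtration}
\[
F^j\rH^n(Z,K):=\ker\bigl(\rH^n(Z,K)\to \rH^n(Z_{j-1},K|_{Z_{j-1}})\bigr).
\]
De Cataldo and Migliorini \cite[Theorem 4.1.1]{dCM10} proved that $P^j\rH^n=F^{j+n}\rH^n$ when $Z$ is affine and the chain is cut out by general hyperplanes. Their argument was inspired by Arapura's treatment of the Leray filtration \cite{Ara05}. It applies Beilinson's basic lemma \cite[Lemma 3.3]{Bei87} along the flag and compares two spectral sequences. De Cataldo \cite{dC12} gave a variant based on the Lefschetz hyperplane theorem and spectral objects.

\subsection{The Radon transform of a flag}
Rai and Shuddhodan \cite{RS23} replaced the general flag by the universal one. They showed that the resulting form of Brylinski's Radon transform \cite{Bry86} is $t$-exact. From this they obtained the comparison of filtrations for schemes quasi-finite over projective space, and an equivalence of functors over a base. The purpose of this article is to give a simpler proof of these results in the same generality.

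The vanishing behind \cite{dCM10} and \cite{RS23} concerns the cohomology of one member of the flag relative to the next. Following Beilinson, both papers write this relative cohomology in two ways, by moving an extension by zero past the direct image from $Z$ to projective space, and apply Artin vanishing to each expression.

We prove the two bounds for different objects. The lower bound concerns the open strata of the flag in projective space, and does not involve $Z$. The upper bound concerns the closed members of the flag in $Z$. These are already affine, so no extension by zero occurs. The two bounds are the two conditions for $t$-exactness, and they are also what the comparison of filtrations requires.

\subsubsection{\'Etale sheaves}
Schemes are separated and of finite type over an algebraically closed field $k$. The coefficient ring is either finite of order invertible in $k$, or an algebraic extension of $\mathbb Q_\ell$ with $\ell$ invertible in $k$. A \emph{sheaf} on $X$ is an object of the bounded constructible derived category $\cD(X)$,\footnote{For finite coefficients we do not require finite Tor-dimension, a condition which truncation need not preserve.} and it is \emph{lisse} if its cohomology sheaves are. All functors are derived. As in \cite{RS23}, we regard $\cD(X)$ as a stable $\infty$-category (see \cite{HRS23}), so that cones are functorial. We use the middle perversity, and write $K\le m$ and $K\ge m$ for $K\in{}^p\cD^{\le m}$ and $K\in{}^p\cD^{\ge m}$.

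\section{Summary of results}

\subsection{P=Dec(F) on cohomology}
Let $\bbP=\bbP^N_k$ and let $\bG(d)$ be the Grassmannian of $d$-planes in $\bbP$, with $\bG(d)=\bG(N)$ for $d>N$. Write $\Pi_v$ for the plane given by a closed point $v\in\bG(d)$. The following is \cite[Theorem 2.1.1]{RS23}. It is proved in \S\ref{sec:coh}.

\begin{thm}\label{thm:coh}
Let $\phi\colon Z\to\bbP$ be quasi-finite, let $K$ be a sheaf on $Z$, and let $d\ge0$. There is a dense open $V\subseteq\bG(d)$ such that, for all closed points $v\in V$ and all $i\in\bbZ$, with $n=d-N+1+i$,
\[
P^{-i}\rH^n(Z,K)\supseteq\ker\bigl(\rH^n(Z,K)\to\rH^n(\phi^{-1}\Pi_v,K|_{\phi^{-1}\Pi_v})\bigr).
\]
If $Z$ is affine, equality holds.
\end{thm}

\subsection{P=Dec(F) as functors}\label{sec:setup}
Now let $S$ be a scheme and $\mathscr E$ a vector bundle of rank $N+1$ on $S$. Let $\bbP$ be its projective bundle, $\Fl$ its bundle of full flags, and $e$ the relative dimension of $\Fl$ over $S$. Let $\pi$ and $\pi^\vee$ be the projections of $\bbP\times_S\Fl$ to $\bbP$ and $\Fl$. For $-N\le r\le0$, let $Q_r\subseteq\bbP\times_S\Fl$ be the member of codimension $-r$ of the universal flag. Put $Q_r=Q_0$ for $r>0$ and $Q_r=\emptyset$ for $r<-N$.

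\subsubsection{The functors $\rF$, $\rP$ and $\Dec$}
Let $\cD F(\Fl)$ be the category of \emph{finite filtered sheaves}. These are the functors $X\colon\bbZ^{\mathrm{op}}\to\cD(\Fl)$ such that $X^r=0$ for $r\gg0$ and $\Gr^rX:=\cofib(X^{r+1}\to X^r)$ vanishes for $r\ll0$. We write $X(-\infty)$ for the value of $X^r$ for $r\ll0$. Define $\rF,\rP\colon\cD(\bbP)\to\cD F(\Fl)$ by
\[
\rF^rM:=\pi^\vee_*\,l_{r-1,!}\,l_{r-1}^*\,\pi^*M[e],\qquad
\rP^rM:=\pi^\vee_*\pi^*(\ptau_{\le-r}M)[e],
\]
where $l_r$ is the inclusion of the complement of $Q_r$. We abbreviate $\Gr^r(\rF M)$ to $\Gr^r_\rF M$.

The \emph{Beilinson $t$-structure} on $\cD F(\Fl)$ is given by
\begin{equation}\label{eq:beil}
\begin{aligned}
\cD F^{\le0}&=\{X:\Gr^rX\le r\text{ for all }r\},\\
\cD F^{\ge0}&=\{X:X^r\ge r\text{ for all }r\};
\end{aligned}
\end{equation}
see Appendix \ref{app}. Its truncations $\Btau$ define the d\'ecalage
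\[
\Dec(X)^p:=(\Btau_{\le-p}X)(-\infty).
\]
A finite filtered sheaf $X$ has a spectral sequence of perverse sheaves
\[
E_1^{p,q}(X)=\pH^{p+q}(\Gr^pX)\Longrightarrow\pH^{p+q}(X(-\infty)).
\]
For $X=\rP M$ this is the constant perverse spectral sequence, and for $X=\rF M$ it is the spectral sequence of the universal flag.

\subsubsection{Statement of the theorem}
The following is \cite[Theorem 2.4.1]{RS23}, with the renumbering in (c) made explicit. It is proved in \S\ref{sec:functors}.

\begin{thm}\label{thm:functors}
Let $\phi\colon Z\to\bbP$ be quasi-finite, with $Z$ affine over $S$.
\begin{enumerate}[(a)]
\item The functor $\rF\circ\phi_*\colon\cD(Z)\to\cD F(\Fl)$ is $t$-exact for the perverse and Beilinson $t$-structures.
\item There is a natural equivalence $\rP\circ\phi_*\simeq\Dec(\rF\circ\phi_*)$.
\item The spectral sequence of $\rP\phi_*K$ is isomorphic, functorially in $K$, to the d\'ecal\'ee of that of $\rF\phi_*K$. More precisely, for $s\ge1$ there are isomorphisms
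\[
E_s^{p,q}(\rP\phi_*K)\simeq E_s^{p,q}(\Dec(\rF\phi_*K))\simeq E_{s+1}^{2p+q,-p}(\rF\phi_*K)
\]
compatible with differentials and abutments.
\end{enumerate}
\end{thm}

\subsection{Comparison with the earlier proof}
Three parts of the proof in \cite{RS23} are no longer needed.
\begin{enumerate}[(i)]
\item The exchange of $\phi_*$ with extension by zero, and the criterion for $t$-exactness built on it \cite[\S3.2]{RS23}.
\item The inductions that recover upper bounds for the Grassmannian transforms from the graded pieces \cite[Proposition 5.2.1]{RS23}. Here the bound for the closed members comes first, and the bound for the graded pieces follows from one triangle.
\item The passage to ind-constructible sheaves, presentability and the adjoint functor theorem \cite[Appendix A]{RS23}. A finite recursion constructs the truncations instead.
\end{enumerate}
We keep from \cite{RS23} the use of the universal flag, the argument for the lower bound, the last diagram chase in \S\ref{sec:coh}, and the passage from (a) to (b) in Theorem \ref{thm:functors}. The idea of combining a smooth pullback with Artin vanishing is older; see \cite{Bry86} and Deligne's weak Lefschetz theorem in the appendix to \cite{Kat93}. No result of these papers is assumed. Artin vanishing cannot be dispensed with, since for affine $Z$ it is the case $d\ge N$ of Theorem \ref{thm:coh}.

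\subsection{Leitfaden}
\[
\begin{tikzcd}[column sep=small]
\text{Artin vanishing}\arrow[r]&\text{Proposition \ref{prop:bounds}}\arrow[dl]\arrow[d]\arrow[dr]&\text{smooth base change}\arrow[l]\\
\text{Theorem \ref{thm:coh}}&\text{Theorem \ref{thm:functors}(a), (b)}\arrow[r]&\text{Theorem \ref{thm:functors}(c)}\\
\text{generic base change}\arrow[u]&\text{Proposition \ref{prop:beil}}\arrow[u]&
\end{tikzcd}
\]

\section{Preliminary results}

This section lists the standard results that we use.

\subsection{Results needed about perverse sheaves}

\begin{thm}[Artin vanishing, {\cite[4.1.1, 4.1.2]{BBDG18}}]\label{thm:artin}
If $f$ is affine, then $f_*$ is right $t$-exact and $f_!$ is left $t$-exact.
\end{thm}

\begin{prop}[{\cite[4.2.4, 2.2.5, 4.0]{BBDG18}}]\label{prop:std}
\leavevmode
\begin{enumerate}[(a)]
\item If $f$ is smooth of relative dimension $c$, then $f^*[c]$ is $t$-exact.
\item If $f$ is quasi-finite, then $f_*$ is left $t$-exact.
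\item Let $L$ be lisse on a smooth variety of dimension $e$, and let $t$ be a closed point. If $L\ge m$ (resp.\ $L\le m$), then the complex $L_t[-e]$ has cohomology only in degrees $\ge m$ (resp.\ $\le m$).
\end{enumerate}
\end{prop}

\subsection{Results needed about base change}

\begin{thm}\label{thm:bc}
Let $f\colon X\to T$ be a morphism and $L$ a sheaf on $X$.
\begin{enumerate}[(a)]
\item The formation of $f_*L$ commutes with every smooth base change $T'\to T$ \cite[XVI, 1.2]{SGA4}.
\item There is a dense open $U\subseteq T$ such that the formation of $f_*L$ commutes with every base change $T'\to U$ \cite[Th.\ finitude, 1.9]{Del77}.
\end{enumerate}
\end{thm}

\section{Bounds for the Brylinski--Radon transformation}

We use the notation of \S\ref{sec:setup}.

\subsection{Recollection about the universal flag}\label{sec:flag}
Let $\pi_r\colon Q_r\to\bbP$ and $\pi_r^\vee\colon Q_r\to\Fl$ be the projections, and let $\rho_r$ and $\rho_r^\vee$ be their restrictions to $Q_r\setminus Q_{r-1}$. For $-N\le r\le0$ the following hold.
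\begin{enumerate}[(a)]
\item The map $\pi_r^\vee$ is a $\bbP^{N+r}$-bundle in which $Q_{r-1}$ is a bundle of hyperplanes. Hence $\pi_r^\vee$ is proper and $\rho_r^\vee$ is affine.
\item The map $\pi_r$ is a tower of Grassmann and flag bundles: one chooses a subspace of codimension $-r$ through the given point, and then the rest of the flag. Hence $\pi_r$ and $\rho_r$ are smooth of relative dimension $(e+N+r)-N=e+r$.
\end{enumerate}

For a sheaf $M$ on $\bbP$ and any integer $r$, let
\[
\rC_rM:=\pi^\vee_{r*}\pi_r^*M[e]
\]
be the cohomology of $M$ on the closed member $Q_r$. The localization triangle for $Q_{r-1}\subseteq Q_0$ and the octahedral axiom give triangles
\begin{gather}
\rF^rM\to\rC_0M\to\rC_{r-1}M\xrightarrow{+1},\label{eq:t1}\\
\Gr^r_\rF M\to\rC_rM\to\rC_{r-1}M\xrightarrow{+1},\label{eq:t2}
\end{gather}
in which the second arrows are restrictions. As $\pi_r^\vee$ is proper, \eqref{eq:t2} and the localization triangle for $Q_{r-1}\subseteq Q_r$ give
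\begin{equation}\label{eq:open}
\Gr^r_\rF M\simeq\rho^\vee_{r!}\rho_r^*M[e].
\end{equation}

Given $\phi\colon Z\to\bbP$, let $\sigma_r$ and $\sigma_r^\vee$ be the projections of the closed subscheme $Z\times_\bbP Q_r\subseteq Z\times_S\Fl$ to $Z$ and $\Fl$. Smooth base change along $\pi_r$ gives
\begin{equation}\label{eq:closed}
\rC_r\phi_*K\simeq\sigma^\vee_{r*}\sigma_r^*K[e].
\end{equation}
This is compatible with restriction from $r$ to $r-1$, because base change maps are compatible with composition.

\subsection{The two bounds}

\begin{prop}\label{prop:bounds}
Let $m$ and $r$ be integers.
\begin{enumerate}[(a)]
\item If $M\ge m$ on $\bbP$, then $\Gr^r_\rF M\ge m+r$ and $\rF^rM\ge m+r$.
\item Let $\phi\colon Z\to\bbP$ be any morphism with $Z$ affine over $S$. If $K\le m$ on $Z$, then $\rC_r\phi_*K\le m+r$ and $\Gr^r_\rF\phi_*K\le m+r$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) The graded pieces vanish unless $-N\le r\le0$. In that range $\rho_r$ is smooth of relative dimension $e+r$, so $\rho_r^*M[e]\ge m+r$. Since $\rho_r^\vee$ is affine, \eqref{eq:open} and Artin vanishing give $\Gr^r_\rF M\ge m+r$. The sheaf $\rF^rM$ is a finite iterated extension of the $\Gr^s_\rF M$ with $s\ge r$, so it satisfies the same bound.

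(b) Since $\rC_r=0$ for $r<-N$ and $\rC_r=\rC_0$ for $r>0$, it is enough to bound $\rC_r\phi_*K$ for $-N\le r\le0$. Then $\sigma_r$ is smooth of relative dimension $e+r$, so $\sigma_r^*K[e]\le m+r$. The map $\sigma_r^\vee$ is affine, because its source is closed in $Z\times_S\Fl$. Thus \eqref{eq:closed} and Artin vanishing give $\rC_r\phi_*K\le m+r$. By \eqref{eq:t2}, $\Gr^r_\rF\phi_*K$ is an extension of $\rC_r\phi_*K$ by $\rC_{r-1}\phi_*K[-1]$, and both are $\le m+r$.
\end{proof}

\begin{rem}
Let $\phi$ be quasi-finite, so that $\phi_*$ is left $t$-exact. Then Proposition \ref{prop:bounds} says in particular that $\Gr^r_\rF\circ\phi_*[r]$ is left $t$-exact, and that it is $t$-exact if $Z$ is affine over $S$. This is \cite[Proposition 4.2.2]{RS23}. The case $r=0$ is the statement from which the basic lemma and the divisibility theorems are deduced in \cite{RS23}. We do not repeat those deductions.
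\end{rem}

\section{P=Dec(F) on cohomology}\label{sec:coh}

In this section $S=\operatorname{Spec}k$.

\begin{proof}[Proof of Theorem \ref{thm:coh}]
Put $r=d-N+1$, so that $n=r+i$ and $Q_{r-1}$ is the $d$-plane of the universal flag. Since $K$ is bounded, the sheaves $\ptau_{\le i}K$ and $\ptau_{>i}K$, for $i\in\bbZ$, are finite in number up to isomorphism. By constructibility and Theorem \ref{thm:bc}(b), there is a dense open $W\subseteq\Fl$ such that, for each of these sheaves $L$,
\begin{itemize}
\item $\rF^r\phi_*L$ and $\rC_{r-1}\phi_*L$ are lisse on $W$;
\item the direct images $\sigma^\vee_{0*}\sigma_0^*L$ and $\sigma^\vee_{r-1,*}\sigma_{r-1}^*L$ commute with base change over $W$.
\end{itemize}
Let $V$ be the image of $W$ under the smooth surjection $\Fl\to\bG(d)$. It is open and dense.

Let $v\in V$ be a closed point, choose a closed point $t\in W$ above it, and put $Y=\phi^{-1}\Pi_v$. By \eqref{eq:closed}, the stalk of \eqref{eq:t1} at $t$, shifted by $[-e]$, is a triangle
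\[
(\rF^r\phi_*L)_t[-e]\to R\Gamma(Z,L)\to R\Gamma(Y,L|_Y)\xrightarrow{+1}
\]
whose second arrow is restriction. By Proposition \ref{prop:std}(c), the bounds of Proposition \ref{prop:bounds} apply to its first and third terms.

Take $L=\ptau_{>i}K$. Then $\phi_*L\ge i+1$, so the first term lies in degrees $\ge n+1$. Hence $\rH^n(Z,L)\to\rH^n(Y,L|_Y)$ is injective. A class in $\rH^n(Z,K)$ that vanishes on $Y$ therefore has zero image in $\rH^n(Z,\ptau_{>i}K)$. So it comes from $\rH^n(Z,\ptau_{\le i}K)$, which proves the inclusion.

If $Z$ is affine, take $L=\ptau_{\le i}K$. The third term lies in degrees $\le i+r-1=n-1$, so $\rH^n(Y,L|_Y)=0$. Hence every class coming from $\rH^n(Z,\ptau_{\le i}K)$ vanishes on $Y$.
\end{proof}

\section{P=Dec(F) as functors}\label{sec:functors}

Let $\phi$ be as in Theorem \ref{thm:functors}. Since $Z/S$ is affine and $\bbP/S$ is separated, $\phi$ is affine. Thus $\phi_*$ is $t$-exact by Theorem \ref{thm:artin} and Proposition \ref{prop:std}(b), and
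\begin{equation}\label{eq:P}
\rP^p\phi_*K\simeq\rC_0\phi_*\ptau_{\le-p}K.
\end{equation}

\subsection{Proof of Theorem \ref{thm:functors}(a) and (b)}
Put $\Phi=\rF\circ\phi_*$. By Proposition \ref{prop:bounds}, $K\le0$ implies $\Gr^r\Phi K\le r$ for all $r$, and $K\ge0$ implies $(\Phi K)^r\ge r$ for all $r$. These are the conditions \eqref{eq:beil}, so (a) holds.

By (a), both arrows in
\[
\Phi(\ptau_{\le-p}K)\longleftarrow\Btau_{\le-p}\Phi(\ptau_{\le-p}K)\longrightarrow\Btau_{\le-p}\Phi(K)
\]
are equivalences. They are natural in $(K,p)$. Evaluating at $-\infty$ gives $\rP^p\phi_*K$ on the left, by \eqref{eq:P}, and $\Dec(\Phi K)^p$ on the right. This proves (b).\qed

\subsection{Proof of Theorem \ref{thm:functors}(c)}
The first isomorphism follows from (b). The second is an instance of the general fact that d\'ecalage turns the page of a spectral sequence \cite[1.3.4]{Del71}, \cite{Ant24}. For completeness we deduce it from Proposition \ref{prop:bounds}. Fix $K$, and write $\rF$ and $\rP$ for $\rF\phi_*K$ and $\rP\phi_*K$. We chase elements, as the Freyd--Mitchell theorem permits.

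The spectral sequence of a finite filtered sheaf $X$ is that of the exact couple
\[
\pH^n(X^{p+1})\xrightarrow{\alpha}\pH^n(X^p)\xrightarrow{\beta}\pH^n(\Gr^pX)\xrightarrow{\gamma}\pH^{n+1}(X^{p+1}).
\]
The derived couple of $\rF$ has terms
\[
D^{a,n}=\im\bigl(\pH^n(\rF^a)\xrightarrow{\alpha}\pH^n(\rF^{a-1})\bigr),\qquad E^{a,n}=E_2^{a,n-a}(\rF),
\]
and maps $\alpha'=\alpha|_D$, $\beta'(\alpha x)=[\beta x]$ and $\gamma'[z]=\gamma z$. It suffices to construct a natural isomorphism $\theta$ from the couple of $\rP$ to this derived couple, sending bidegree $(p,n)$ to $(p+n,n)$.

For each $n$, define a finite filtered sheaf $Y_n$ by $Y_n^p:=\rF^{p+n}\phi_*\ptau_{\le-p}K$. There are filtered maps
\[
\rF^{p+n}\xleftarrow{\ u\ }Y_n^p\xrightarrow{\ w\ }\rP^p,
\]
compatible with the maps $Y_n^p\to Y_{n-1}^p$. By \eqref{eq:t1} and Proposition \ref{prop:bounds},
\begin{align*}
\cofib(u)&=\rF^{p+n}\phi_*\ptau_{>-p}K\ \ge\ n+1,\\
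\cofib(w)&=\rC_{p+n-1}\phi_*\ptau_{\le-p}K\ \le\ n-1.
\end{align*}
The second bound passes to the cofibre of $\Gr^pw$. Therefore:
\begin{enumerate}[(i)]
\item on $\pH^n(Y_n^p)$, $u$ is bijective and $w$ is surjective;
\item on $\pH^n(Y_{n-1}^p)$, $u$ is injective and $w$ is bijective;
\item on $\pH^n(\Gr^pY_n)$, $w$ is surjective.
\end{enumerate}

Using (ii), put $\theta=uw^{-1}\colon\pH^n(\rP^p)\to\pH^n(\rF^{p+n-1})$. This map is injective, and it commutes with $\alpha$ and with the maps to the common abutment. For $y\in\pH^n(Y_n^p)$ we have $\theta(wy)=\alpha(uy)$. By (i), $\theta$ is thus an isomorphism onto $D^{p+n,n}$.

Next, for $g\in\pH^n(\Gr^pY_n)$ we wish to put $\theta(wg)=[ug]\in E^{p+n,n}$. For such $g$, and for $y\in\pH^n(Y_n^p)$, naturality gives
\begin{equation}\label{eq:compat}
\gamma(ug)=u\gamma g=\theta(\gamma wg),\qquad [u\beta y]=\beta'(\alpha uy)=\beta'\theta(wy).
\end{equation}
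The first identity shows that $\gamma(ug)$ lies in $D^{p+n+2,n+1}=\ker\beta$, so the class $[ug]$ exists. Suppose $wg=0$. Then $w\gamma g=0$, so $\gamma g=0$ by (ii), and $g=\beta y$ for some $y$. As $\beta wy=wg=0$, we have $wy=\alpha x$ for some $x$. The second identity now gives $[ug]=\beta'\alpha'\theta x=0$.

Together with (iii), this shows that $\theta$ is well defined on $\pH^n(\Gr^p\rP)$. By \eqref{eq:compat}, (i) and (iii), it commutes with $\beta$ and $\gamma$. The five lemma shows that it is an isomorphism. Every step is functorial in $K$.\qed

\appendix

\section{The Beilinson $t$-structure on finite filtered sheaves}\label{app}

This $t$-structure is due to Beilinson \cite[Appendix]{Bei87}, and its relation to d\'ecalage appears in \cite[\S5]{BMS19}. That it can be built by induction or by gluing for finite filtrations is known; see \cite[Proposition 4.5]{Vir18} and \cite{MF18}. We include a proof to show that no completion is required.

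\subsection{Construction of the truncations}

\begin{prop}\label{prop:beil}
The subcategories \eqref{eq:beil} form a $t$-structure on $\cD F(\Fl)$.
\end{prop}

\begin{proof}
Stability under the appropriate shifts is clear.

For orthogonality, let $\mathrm{ins}_r(L)$ be the filtered sheaf equal to $L$ in levels $\le r$ and to $0$ above. Then $\Hom(\mathrm{ins}_rL,X')=\Hom(L,X'^r)$. Removing the top nonzero level repeatedly shows that any $X$ is a finite iterated extension of the $\mathrm{ins}_r(\Gr^rX)$. If $X\in\cD F^{\le0}$ and $X'\in\cD F^{\ge1}$, then $\Gr^rX\le r$ and $X'^r\ge r+1$ for all $r$. Hence $\Hom(X,X')=0$.

To truncate $X$, we construct $Y\to X$ by descending recursion, starting with $Y^r=0$ for $r\gg0$. Given $Y^{r+1}\to X^{r+1}$, put
\[
B^r=\cofib(Y^{r+1}\to X^r),\qquad Y^r=\fib(X^r\to\ptau_{>r}B^r).
\]
The map $Y^{r+1}\to X^r$ factors canonically through $Y^r$. As $\bbZ^{\mathrm{op}}$ is freely generated by the arrows $r+1\to r$, these data define a map of filtered objects. By the octahedral axiom,
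\[
\Gr^rY=\ptau_{\le r}B^r\le r,\qquad\cofib(Y^r\to X^r)=\ptau_{>r}B^r\ge r+1.
\]
For $r\ll0$ we have $X^{r+1}\simeq X^r$, so $B^r\simeq\ptau_{>r+1}B^{r+1}$ and $\Gr^rY=0$. Thus $Y$ is finite, $Y\in\cD F^{\le0}$, and $\cofib(Y\to X)\in\cD F^{\ge1}$.
\end{proof}

\begin{rem}
A complete filtered object with finitely many nonzero graded pieces, all constructible, is the same as a finite filtered sheaf. So $\cD F(\Fl)$ is the category $\cD F_{\mathrm{cons}}(\Fl)$ of \cite{RS23}. The $t$-structure there is defined by the same conditions \eqref{eq:beil}, so its truncations and its functor $\Dec$ agree with those used here.
\end{rem}

\end{document}
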